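# Sharp Limits on the Gain from Feedback over Vector Gaussian Multiple-Access Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle two questions about the memoryless vector Gaussian multiple-access channel with noiseless output feedback. First, we find the largest factor $\gamma_K$ by which feedback can enlarge the capacity region of a $K$-user channel, over all antenna numbers, channel matrices and powers. It equals $4/3$ for two, three and four users, and then increases to about $1.537$. This replaces the factor of two for vector channels by the best possible constant. For $K\ge4$ a single-antenna channel is extremal, whereas for $K=2,3$ multiple antennas give a strictly larger gain. Second, we show that Ozarow's theorem does not extend to vector channels. For two users the cut-set bound can exceed the feedback sum capacity by an unbounded amount, and can overstate the gain from feedback by a factor approaching two. Both converses write mutual informations as filtering errors and hold for arbitrary nonlinear codes. The capacity region of a general vector channel is left open.

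## I. Introduction

The senders of a multiple-access channel (MAC) hold independent messages, but a common view of the channel output lets them build up dependence and then transmit coherently. Feedback can therefore increase capacity even without channel memory [1], [2]. For Gaussian channels, the size of this increase has been studied along three lines: 1) *determinant inequalities*, which compare the cut-set bound with the capacity without feedback [4]–[6]; 2) *linear coding schemes*, in which each sender repeatedly corrects the receiver's estimate [3], [7], [8]; and 3) *dependence balance*, which says that a code cannot spend more dependence than the channel has produced [9]–[12].

Ozarow [3] proved that the cut-set bound is the feedback capacity region of the two-user single-antenna channel. Jafar and Goldsmith [13] extended this to two single-antenna users and a multi-antenna receiver. For general two-user vector channels, Belhadj Amor, Steinberg and Wigger [14] studied linear-feedback codes, and the capacity region is unknown.

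Thomas [4] showed that feedback at most doubles the sum capacity of the $K$-user single-antenna channel. Pombra and Cover [5] and Ordentlich [6] carried the factor of two over to colored noise.

Kramer [7] constructed linear codes for $K$ single-antenna users of equal power. Sula, Gastpar and Kramer [10] proved these codes sum-rate optimal, using the dependence balance bound of Hekstra and Willems [9]. Kramer [11] then lowered Thomas's factor to about $1.54$ for single-antenna channels, and showed that this value is approached as $K\to\infty$. This is the closest earlier result. It rests on a reduction to the equal-power channel, whose capacity is known. That reduction is not available for vector channels, where the users have different channel matrices and dependence produced in one direction of the signal space can be spent in another. We know of no factor below two for them in the literature.

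This paper provides the following.

1. *The sharp gain for every $K$* (Proposition 2). The whole feedback capacity region lies within $\gamma_K$ times the region without feedback, and no smaller constant works.
2. *A two-user outer bound that can beat the cut-set bound* (Proposition 3).
3. *A family of two-user channels whose feedback sum capacity is determined to first order* and lies strictly below the cut-set bound (Proposition 4).

The method is to regard one channel use as the endpoint of a continuous observation. Information rates then become integrals of filtering errors. For an arbitrary code these errors obey Riccati *inequalities*, whose equality case is the Kalman–Bucy filter. The inequalities decouple over the eigendirections of the received power, so no proof of Gaussian optimality is needed. Following covariances along such an observation is standard in filtering [15], [16] and in stochastic localization [17]. The auxiliary output in Proposition 3 is an instance of the parallel channel extension of [9]; see also [12], [18].

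Section II gives a motivating example, and Section III the model and the known results that we use. Section IV derives the filtering inequalities. Section V determines the largest gain, and Section VI treats the cut-set bound.

**Notations:** Logarithms are natural. We write $A^{\mathsf T}$ for the transpose, $|\cdot|$ for the Euclidean norm, and $Y^t=(Y_1,\dots,Y_t)$. For a set $\mathcal S$ of users, $R(\mathcal S)=\sum_{k\in\mathcal S}R_k$ and $W_{\mathcal S}=(W_k)_{k\in\mathcal S}$. We put
$$a(s):=4\sinh^2(s/2)=e^s-2+e^{-s}.$$

## II. Motivating example: two users on strong and weak subchannels

This section is informal and is not used in the proofs.

Let two users contribute signals $S_1,S_2$ to the output, and let $C$ be the sum capacity without feedback. The cut-set bound limits $R_1+R_2$ by $\frac12\log\det(I+\operatorname{Cov}(S_1+S_2))$. It limits each $R_k$ by $\frac12\log\det(I+\operatorname{Cov}(S_1-S_2))$. As in [5], the parallelogram law and concavity of $\log\det$ show that these two quantities add up to at most $2C$. Hence $2R_1+R_2\le2C$ and $R_1+2R_2\le2C$, so $R_1+R_2\le\frac43C$.

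A single-antenna channel reaches only about $1.19\,C$. Consider instead one very strong subchannel, of capacity $L$, together with many weak ones.

On the strong subchannel each user can send $L$ nats, which the other user decodes from the feedback. The receiver learns only $L$ of these $2L$ nats. The remaining $L$ nats are now known to both users, who can send them coherently over the weak subchannels at half the usual energy. If the weak subchannels have capacity $L/2$ without feedback, the sum rate rises from $3L/2$ to $2L$. This is the factor $4/3$.

Two questions remain. With more users, could such transfers between subchannels beat every single-antenna channel? And when the weak subchannels have more energy, the cut-set bound promises that $L$ nats of dependence yield a gain of nearly $L$ rather than $L/2$. Can a code deliver this? We will see that the first answer is no for $K\ge4$, and that the second is no.

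## III. Channel model

### A. The vector Gaussian MAC with feedback

The output at time $t$ is
$$Y_t=\sum_{k=1}^K H_kX_{k,t}+Z_t\in\mathbb R^M,$$
where the $H_k$ are fixed real matrices and the $Z_t$ are i.i.d. $\mathcal N(0,I)$. The messages $W_1,\dots,W_K$ are independent and uniform on finite sets. The input $X_{k,t}$ is an arbitrary function of $(W_k,Y^{t-1})$, subject to
$$Q_k:=\frac1n\sum_{t=1}^n\mathbf E\,X_{k,t}X_{k,t}^{\mathsf T},\qquad \operatorname{tr}Q_k\le P_k .$$
Achievability means vanishing average error probability. The capacity regions with and without feedback are $\mathcal C_{\rm fb}$ and $\mathcal C$, and the sum capacities are $C_{\rm fb}$ and $C$.

### B. Known results

**(K1)** [19] The region $\mathcal C$ is the union, over $Q_k\succeq0$ with $\operatorname{tr}Q_k\le P_k$, of the sets of nonnegative rates satisfying
$$R(\mathcal S)\le\tfrac12\log\det\Big(I+\sum_{k\in\mathcal S}H_kQ_kH_k^{\mathsf T}\Big)\quad\text{for all }\mathcal S .$$

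**(K2)** For $K=2$, the cut-set bound on $C_{\rm fb}$ is
$$C_{\rm cut}:=\sup\,\min\{I(X_1,X_2;Y),\ I(X_1;Y|X_2)+I(X_2;Y|X_1)\},$$
with the supremum over all joint input laws meeting the power constraints. For single-antenna users, $C_{\rm fb}=C_{\rm cut}$ [3], [13].

**(K3)** (Cover and Leung [2], in its standard extension to power-constrained Gaussian channels.) Let $K=2$. If $X_1,X_2$ are conditionally independent given $U$ and meet the power constraints, then
$$C_{\rm fb}\ge\min\{I(X_1,X_2;Y),\ I(X_1;Y|X_2,U)+I(X_2;Y|X_1,U)\}.$$

**(K4)** ([7]; see [10, Thm. 1].) For $M=1$, $H_k=1$ and $P_k=P$, we have $C_{\rm fb}=\frac12\log(1+KP\beta)$, where $\beta\in[1,K]$ is the unique solution of
$$(1+KP\beta)^{K-1}=(1+P\beta(K-\beta))^K .$$

We use (K4) in parametric form. For $s>0$ define
$$p_K(s):=\frac{a(s)}{K(1-e^{-s/K})},\qquad F_K(s):=\frac{s}{\log(1+p_K(s))}. \tag{1}$$
Take $KP=p_K(s)$ and $\beta=K(1-e^{-s/K})/(1-e^{-s})\in[1,K]$. Then
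$$1+KP\beta=e^s,\qquad 1+P\beta(K-\beta)=e^{s(K-1)/K}.$$
So this channel has $C_{\rm fb}=s/2$ and $C_{\rm fb}/C=F_K(s)$.

## IV. Information rates as filtering errors

### A. One channel use as a continuous observation

We study one channel use, given side information $T$ that will later contain the past.

**Definition 1.** A *$K$-user observation* consists of a random element $T$, finitely valued variables $W=(W_1,\dots,W_K)$, square-integrable signals $S_k=S_k(W_k,T)\in\mathbb R^M$, and the output $Y=S+Z$. Here $S=\sum_kS_k$, and $Z\sim\mathcal N(0,I)$ is independent of $(W,T)$. The $W_k$ may be dependent given $T$.

Let $B$ be a standard Brownian motion in $\mathbb R^M$, independent of $(W,T)$. Put $Y(\tau)=\tau S+B(\tau)$ for $0\le\tau\le1$, so that $Y(1)$ may be identified with $Y$. Let $\mathcal F_\tau$ be generated by $T$ and the path of $Y(\cdot)$ up to time $\tau$. The following facts are standard [15], [16].

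**Lemma 1.** *i) It holds that*
$$2I(W;Y|T)=\int_0^1\mathbf E\operatorname{tr}\operatorname{Cov}(S|\mathcal F_\tau)\,d\tau .$$

*ii) For every square-integrable real $\xi=\xi(W,T)$, the function $\mathbf E\operatorname{Var}(\xi|\mathcal F_\tau)$ is absolutely continuous, with derivative $-\mathbf E|\operatorname{Cov}(\xi,S|\mathcal F_\tau)|^2$.*

**Proof:** See Appendix A. ∎

### B. A Riccati inequality

**Lemma 2.** *Let $m\ge0$ be absolutely continuous on $[0,1]$ with $\dot m\le-m^2$ almost everywhere, and let $s=\int_0^1m$. Then $\int_0^1m^2\ge a(s)$.*

**Proof:** Assume $s>0$. Put $y(\tau)=\exp\int_0^\tau m$ and $v=y(1)=e^s$. Then $\ddot y=(\dot m+m^2)y\le0$, so $\dot y$ and $y^{-2}$ are both nonincreasing. Apply Chebyshev's integral inequality to these two functions under the measure $\dot y\,d\tau$, whose mass is $v-1$:
$$(v-1)\int_0^1\frac{\dot y^2}{y^2}\,d\tau\ \ge\ \int_0^1\dot y^2\,d\tau\int_0^1\frac{\dot y}{y^2}\,d\tau\ \ge\ (v-1)^2\Big(1-\frac1v\Big).$$
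The last step is Cauchy–Schwarz. Since $\dot y/y=m$ and $(v-1)(1-1/v)=a(s)$, the claim follows. ∎

### C. The tradeoff between joint and individual information

**Proposition 1.** *Consider a $K$-user observation, and let $p_1,\dots,p_M$ be the eigenvalues of $A:=\sum_k\mathbf E\,S_kS_k^{\mathsf T}$. There are numbers $s_i,u_i\ge0$ such that*
$$2I(W;Y|T)=\sum_is_i,\qquad 2\sum_kI(W_k;Y|T)\ge K\sum_iu_i, \tag{2}$$
*and*
$$a(s_i)\le Kp_i(1-e^{-u_i})\quad\text{for every }i. \tag{3}$$

**Remark 1.** The matrix $A$ contains no cross-correlations between users. The proposition says that a large joint information $s_i$ at received power $p_i$ forces the output to reveal much about the users individually. Independence of the messages will limit the total of these individual informations.

**Proof:** Rotate $\mathbb R^M$ so that $A=\operatorname{diag}(p_i)$, and denote coordinates by superscripts. Define the deterministic functions
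$$m_i(\tau)=\mathbf E\operatorname{Var}(S^i|\mathcal F_\tau),\qquad q_i(\tau)=\sum_k\mathbf E\operatorname{Var}(S_k^i|\mathcal F_\tau),$$
$$c_{ki}(\tau)=\mathbf E\operatorname{Cov}(S_k^i,S^i|\mathcal F_\tau),\qquad n_i(\tau)=\sum_k\mathbf E\operatorname{Var}\big(\mathbf E[S^i|W_k,\mathcal F_\tau]\,\big|\,\mathcal F_\tau\big).$$
Note that $\sum_kc_{ki}=m_i$ and $q_i(0)\le p_i$. Put $s_i=\int_0^1m_i$. Lemma 1 i) gives the first part of (2).

We have $I(W_k;Y|T)=I(W;Y|T)-I(W;Y|W_k,T)$. Apply Lemma 1 i) to both terms, with side information $(W_k,T)$ in the second. The law of total variance gives
$$2\sum_kI(W_k;Y|T)=\sum_i\int_0^1n_i\,d\tau . \tag{4}$$

Since $S_k^i$ is a function of $(W_k,T)$, we may replace $S^i$ by $\mathbf E[S^i|W_k,\mathcal F_\tau]$ in $c_{ki}$. Cauchy–Schwarz, over the probability space and over $k$, then yields
$$m_i^2\le q_in_i . \tag{5}$$

Next use Lemma 1 ii), keep only the $i$th coordinate of each covariance vector, and apply Jensen's inequality:
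$$\dot m_i\le-m_i^2,\qquad \dot q_i\le-\sum_kc_{ki}^2\le-\frac{m_i^2}{K}. \tag{6}$$

If $m_i\equiv0$, take $u_i=0$. Otherwise let $J_i(\tau)=\int_0^\tau m_i^2$. By (5) and (6), we have $0<q_i\le p_i-J_i/K$ wherever $m_i>0$. Therefore
$$\int_0^1n_i\,d\tau\ \ge\ \int_{\{m_i>0\}}\frac{\dot J_i}{p_i-J_i/K}\,d\tau=-K\log\Big(1-\frac{J_i(1)}{Kp_i}\Big)=:Ku_i .$$
The number $u_i$ is finite because $n_i\le Km_i$. With (4), this proves the second part of (2). Finally, Lemma 2 gives $a(s_i)\le J_i(1)=Kp_i(1-e^{-u_i})$, which is (3). ∎

## V. The largest feedback gain

### A. The constants

With $F_K$ as in (1), define
$$\gamma_2=\gamma_3:=\tfrac43,\qquad \gamma_K:=\sup_{s>0}F_K(s)\quad(K\ge4).$$

**Lemma 3.** *For $K\ge4$ the supremum is attained, and $\gamma_4=4/3$. Moreover, for each $K\ge4$ there is $\theta\in(0,1)$ such that*
$$s-\theta Ku\le(1-\theta)\gamma_K\log(1+p) \tag{7}$$
*for all $s,u,p\ge0$ with $a(s)\le Kp(1-e^{-u})$.*

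**Proof:** See Appendix B. ∎

The function $K(1-e^{-s/K})$ increases strictly with $K$, and hence so does $F_K(s)$. Thus $\gamma_K$ increases strictly from $K=4$ on, with limit $\sup_s s/\log(1+a(s)/s)$. Rounded numerical values follow; the proofs do not use them.

| $K$ | 2 | 3 | 4 | 5 | 10 | $\infty$ |
|---|---|---|---|---|---|---|
| $\max_sF_K(s)$ | 1.190 | 1.280 | 4/3 | 1.368 | 1.446 | 1.537 |
| $\gamma_K$ | 4/3 | 4/3 | 4/3 | 1.368 | 1.446 | 1.537 |

### B. The sharp bound

**Proposition 2.** *Let $K\ge2$.*

*i) Every $K$-user vector Gaussian MAC satisfies $\mathcal C_{\rm fb}\subseteq\gamma_K\,\mathcal C$.*

*ii) The supremum of $C_{\rm fb}/C$ over all $K$-user vector Gaussian MACs with $C>0$ equals $\gamma_K$. For $K\ge4$ it is attained by a single-antenna channel with equal powers.*

**Remark 2.** For single-antenna channels the largest ratio is $\max_sF_K(s)$ [4], [10], [11]. For $K=2,3$ this is strictly below $\max_sF_4(s)=4/3$. Hence the single-antenna bound fails for vector channels exactly when there are two or three users.

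**Proof:** i) Adding users with zero signal changes neither region, and $\gamma_2=\gamma_3=\gamma_4$. So assume $K\ge4$, and take $\theta$ from Lemma 3. Summing (7) over the coordinates in Proposition 1 shows that every $K$-user observation satisfies
$$I(W;Y|T)-\theta\sum_kI(W_k;Y|T)\le(1-\theta)\frac{\gamma_K}2\log\det(I+A). \tag{8}$$

Fix a code of length $n$ and a set $\mathcal S$ of users. At time $t$ let $T_t=(Y^{t-1},W_{\mathcal S^c})$. The signals of the users outside $\mathcal S$ are functions of $T_t$ and can be subtracted from $Y_t$. What remains is a $K$-user observation in which those users have zero signal. Its matrix is
$$A_t=\sum_{k\in\mathcal S}H_k\,\mathbf E[X_{k,t}X_{k,t}^{\mathsf T}]\,H_k^{\mathsf T}.$$

Independence of the messages gives the dependence balance inequality [9]
$$\sum_{k\in\mathcal S}I(W_k;Y^n|W_{\mathcal S^c})\le I(W_{\mathcal S};Y^n|W_{\mathcal S^c}).$$
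Combining it with the chain rule and (8), we get
$$
\begin{aligned}
(1-\theta)I(W_{\mathcal S};Y^n|W_{\mathcal S^c})
&\le\sum_{t=1}^n\Big[I(W_{\mathcal S};Y_t|T_t)-\theta\sum_{k\in\mathcal S}I(W_k;Y_t|T_t)\Big]\\
&\le(1-\theta)\frac{\gamma_K}2\sum_{t=1}^n\log\det(I+A_t).
\end{aligned}
$$
Along a sequence of reliable codes, Fano's inequality and concavity of $\log\det$ yield
$$R(\mathcal S)\le\frac{\gamma_K}2\log\det\Big(I+\sum_{k\in\mathcal S}H_kQ_kH_k^{\mathsf T}\Big)+o(1).$$
The same matrices $Q_k$ serve for all $\mathcal S$, and they range over a compact set. Passing to a convergent subsequence and using (K1) gives $R/\gamma_K\in\mathcal C$.

ii) The upper bound follows from i). For $K\ge4$, take the channel described after (1), at a maximizer of $F_K$. For $K=2$, Proposition 4 below with $\sigma=1/2$ gives channels with $C_{\rm fb}/C\to4/3$; its proof does not use the present proposition. For $K=3$, add an idle user. ∎

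## VI. Beyond the cut-set bound for two users

### A. An outer bound from splitting the receive space

Let $K=2$, and split $\mathbb R^M$ into two orthogonal subspaces. For a vector $x$, write $x'$ and $x''$ for its two components. For a matrix $A$, write $A'$ and $A''$ for the corresponding diagonal blocks.

**Proposition 3.** *For every such splitting,*
$$C_{\rm fb}\le\max_{Q_1,Q_2}\Big\{\tfrac14\log\det\big(I+2A_1'+2A_2'\big)+\tfrac14\sum_{k=1}^2\log\det\big(I+2A_k'\big)+\tfrac12\operatorname{tr}(A_1''+A_2'')\Big\}, \tag{9}$$
*where $A_k=H_kQ_kH_k^{\mathsf T}$ and the maximum is over $Q_k\succeq0$ with $\operatorname{tr}Q_k\le P_k$.*

**Remark 3.** The last term in (9) allows no coherent gain on the second subspace. All of that gain is charged to the first subspace, at the exchange rate of one half seen in Section II.

**Proof:** Fix a code. Put $S_{k,t}=H_kX_{k,t}$ and
$$E_\pm:=\frac1n\sum_t\mathbf E|S''_{1,t}\pm S''_{2,t}|^2 .$$
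Then $E_++E_-=2\operatorname{tr}(A_1''+A_2'')$. We bound $I(W;Y^n)$ twice.

*First bound.* We use $(x+y)(x+y)^{\mathsf T}\preceq2xx^{\mathsf T}+2yy^{\mathsf T}$ on the first subspace and $\log\det(I+Q)\le\operatorname{tr}Q$ on the second. The Gaussian maximum-entropy bound and concavity give
$$\frac1nI(W;Y^n)\le\tfrac12\log\det(I+2A_1'+2A_2')+\tfrac12E_+ . \tag{10}$$

*Second bound.* For the analysis only, introduce the extra output
$$U_t=S'_{1,t}-S'_{2,t}+N_t,$$
where the $N_t$ are fresh independent standard Gaussian vectors. The pair $(Y_t',U_t)$ is equivalent to
$$V_{1,t}=\frac{Y_t'+U_t}{\sqrt2},\qquad V_{2,t}=\frac{Y_t'-U_t}{\sqrt2}.$$
Here $V_{k,t}$ is $\sqrt2\,S'_{k,t}$ plus standard Gaussian noise, and the two noises are independent.

Reveal the outputs in the order $V_{1,t},V_{2,t},Y_t''$, for $t=1,\dots,n$. Track the mutual information between $W_1$ and $W_2$ given everything revealed so far. It starts at zero and ends nonnegative.

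Revealing $V_{k,t}$ cannot increase this quantity, since $V_{k,t}$ depends only on $W_k$, the past and independent noise. Let $T_t$ denote everything revealed before $Y_t''$. Revealing $Y_t''$ changes the quantity by $D_t-I_t$, where
$$I_t=I(W;Y_t''|T_t),\qquad D_t=I(W_1;Y_t''|W_2,T_t)+I(W_2;Y_t''|W_1,T_t).$$
Consequently
$$\sum_tI_t\le\sum_tD_t . \tag{11}$$

Now $Y_t''$ is a two-user observation with side information $T_t$. Apply Lemma 1 i) to each term of $D_t$, and drop the conditioning on the other user's message. By the parallelogram law,
$$
\begin{aligned}
D_t&\le\frac12\int_0^1\mathbf E\big[\operatorname{tr}\operatorname{Cov}(S''_{1,t}|\mathcal F_\tau)+\operatorname{tr}\operatorname{Cov}(S''_{2,t}|\mathcal F_\tau)\big]\,d\tau\\
&=\frac14\int_0^1\mathbf E\big[\operatorname{tr}\operatorname{Cov}(S''_{1,t}+S''_{2,t}|\mathcal F_\tau)+\operatorname{tr}\operatorname{Cov}(S''_{1,t}-S''_{2,t}|\mathcal F_\tau)\big]\,d\tau\\
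&\le\frac12I_t+\frac14\mathbf E|S''_{1,t}-S''_{2,t}|^2 .
\end{aligned}
$$
With (11), this gives $\sum_tI_t\le nE_-/2$.

The information carried by the outputs $V_{k,t}$ is again bounded by maximum entropy. The chain rule therefore yields
$$\frac1nI(W;Y^n)\le\frac1nI(W;Y^n,U^n)\le\tfrac12\sum_{k=1}^2\log\det(I+2A_k')+\tfrac12E_- . \tag{12}$$
Averaging (10) and (12) and applying Fano's inequality proves (9). ∎

### B. A family on which the new bound is tight to first order

Fix $\sigma>0$. For a large integer $L$, consider the two-user channel with
$$H_1=H_2=\operatorname{diag}(e^L,1,\dots,1)\in\mathbb R^{(L^2+1)\times(L^2+1)},\qquad P_1=P_2=\sigma L .$$

**Proposition 4.** *As $L\to\infty$:*

*i) $C/L\to1+\sigma$.*

*ii) $C_{\rm fb}/L\to1+\sigma+\min\{\sigma,\frac12\}$.*

*iii) If $\sigma>\frac12$ and $r\in(0,1)$ solves $r(1+r)=1/\sigma$, then*
$$\liminf\frac{C_{\rm cut}}{L}\ge1+\sigma+\frac1{1+r}.$$

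*In particular, $C_{\rm cut}-C_{\rm fb}\to\infty$ for every $\sigma>\frac12$.*

**Remark 4.** As $\sigma\to\infty$ we have $r\to0$. The cut-set bound then promises a feedback gain of nearly $L$, while the true gain is $L/2+o(L)$. The Gaussian inputs used below, with correlation slightly smaller than $r$, also satisfy
$$I(X_1,X_2;Y)\le I(X_1;Y|X_2)+I(X_2;Y|X_1).$$
So the basic dependence balance bound, without an auxiliary output, is not tight either.

**Proof:** Put $P=\sigma L$, $m=L^2$ and $p=(P-1)/m$. For fixed $c\ge0$,
$$\frac m2\log(1+cp)=\frac{c\sigma L}2+o(L).$$

We use the following inputs, with a parameter $\alpha\in[0,1]$. On the strong subchannel the users send independent $\mathcal N(0,1)$ symbols. On the weak subchannels user $k$ sends
$$\sqrt p\,\big(\sqrt\alpha\,U+\sqrt{1-\alpha}\,G_k\big),$$
where $U,G_1,G_2$ are independent $\mathcal N(0,I_m)$ vectors. These inputs meet the power constraints. Up to $o(1)$ terms,
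$$
\begin{aligned}
I(X_1,X_2;Y)/L&=1+\sigma(1+\alpha),\\
[I(X_1;Y|X_2)+I(X_2;Y|X_1)]/L&=2+\sigma(1-\alpha^2),\\
[I(X_1;Y|X_2,U)+I(X_2;Y|X_1,U)]/L&=2+\sigma(1-\alpha).
\end{aligned}\tag{13}
$$

i) Taking $\alpha=0$ gives the lower bound. By (K1) and Hadamard's inequality,
$$C\le\tfrac12\log(1+2e^{2L}P)+P=(1+\sigma)L+o(L).$$

ii) Take $\alpha=\min\{1,1/(2\sigma)\}$. The first and third lines of (13), together with (K3), give the lower bound.

For the upper bound, let the first subspace be the strong subchannel. Then $A_k'\le e^{2L}P$ and $\operatorname{tr}A_k''\le P$. Proposition 3 gives
$$C_{\rm fb}\le\tfrac14\log(1+4e^{2L}P)+\tfrac12\log(1+2e^{2L}P)+P=(\tfrac32+\sigma)L+o(L).$$
Also $E_+\le4P$, so (10) alone gives $C_{\rm fb}\le(1+2\sigma)L+o(L)$. The smaller of these two bounds is the claimed value.

iii) Take $\alpha=r$. The first two lines of (13) then agree, and both equal $1+\sigma+\sigma r=1+\sigma+1/(1+r)$. Since $r<1$, this exceeds $\frac32+\sigma$. ∎

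## VII. Conclusions and future work

We determined the largest factor by which feedback can enlarge the capacity region of a memoryless vector Gaussian MAC, for every number of users. Moving dependence between directions of the signal space raises this factor for two and three users, and does not raise it for four or more. We also showed that the two-user cut-set bound, which is exact for single-antenna users, can be loose by an unbounded amount for vector channels. Both converses follow from comparing the filtering errors of an arbitrary code.

The capacity region of a general vector channel remains open. The channels in Proposition 4 have a growing number of antennas. We have not decided whether the cut-set bound already fails with two antennas per user, nor found the largest two-user and three-user gains for a fixed number of antennas. Noise with memory is outside the scope of our argument.

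## Appendix A: Proof of Lemma 1

Condition on $T$. Then $S$ and $\xi$ take finitely many values. The posterior of $W$ given $\mathcal F_\tau$ is
$$\pi_\tau(w)\propto\pi_0(w)\exp\big(S(w)^{\mathsf T}Y(\tau)-\tau|S(w)|^2/2\big).$$
In particular, $Y(1)$ is a sufficient statistic for the whole path.

Let $\hat S_\tau=\mathbf E[S|\mathcal F_\tau]$. The innovation $\nu(\tau)=Y(\tau)-\int_0^\tau\hat S_u\,du$ is a Brownian motion in the filtration $(\mathcal F_\tau)$. Itô's formula gives
$$d\pi_\tau(w)=\pi_\tau(w)\,(S(w)-\hat S_\tau)^{\mathsf T}d\nu(\tau).$$
Hence the entropy of $\pi_\tau$ has drift $-\frac12\operatorname{tr}\operatorname{Cov}(S|\mathcal F_\tau)$, which gives i). Also
$$d\,\mathbf E[\xi|\mathcal F_\tau]=\operatorname{Cov}(\xi,S|\mathcal F_\tau)^{\mathsf T}d\nu(\tau),$$
and the Itô isometry gives ii) in integrated form. All integrands are nonnegative, so both identities may be averaged over $T$. ∎

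## Appendix B: Proof of Lemma 3

If $p=0$, then $s=0$ and (7) is trivial. Assume $p>0$.

### A. Four users

Take $\theta=1/4$ and put $v=e^s$. Since $a(s)=(v-1)^2/v$, the constraint implies
$$e^{s-u}\le v-\frac{(v-1)^2}{4p}\le1+p .$$
Thus $s-u\le\log(1+p)$, which is (7) with the constant $4/3$. Taking $u=s/4$ and $p=p_4(s)$ shows that $F_4\le4/3$.

The equation $(1+2p)^3=(1+p)^4$ has a positive root, because the left side is larger for small $p>0$ and smaller for large $p$. At this root, take $v=1+2p$ and $u=s/4$. Both inequalities above become equalities. So $p=p_4(s)$ and $F_4(s)=4/3$.

### B. Five or more users

We have $F_K>F_4$ pointwise, and $F_K(s)\to1$ as $s\to0$ and as $s\to\infty$. Hence $F_K$ attains its supremum at some $s_*$, and $\gamma:=\gamma_K>4/3$. Put
$$p_*=p_K(s_*),\qquad x_*=\tanh(s_*/2),\qquad\theta=\frac{x_*}{K(e^{s_*/K}-1)}\in(0,\tfrac12).$$

*Step 1: maximize the left side of (7) at fixed $p$.* Using the smallest admissible $u$, the maximum is
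$$\varphi(p)=\max_{s\ge0,\ a(s)<Kp}\Big\{s+\theta K\log\Big(1-\frac{a(s)}{Kp}\Big)\Big\}.$$
The objective is strictly concave in $s$. Its maximizer is interior and solves $p=a(s)/K+2\theta\sinh s$. In terms of $x=\tanh(s/2)$, this reads
$$p=\frac{4x(\theta+x/K)}{1-x^2},\qquad e^u=1+\frac{x}{\theta K}. \tag{14}$$
The map $x\mapsto p$ is an increasing bijection from $(0,1)$ onto $(0,\infty)$. Thus $\varphi$ is smooth and $\varphi(0^+)=0$.

Differentiating the objective in $p$ at the maximizer gives $\varphi'(p)=\theta K(e^u-1)/p=x/p$. Therefore
$$(1+p)\varphi'(p)=\psi(x):=x+\frac{1-x^2}{4(\theta+x/K)}. \tag{15}$$
We have $\psi(1)=1$ and
$$\psi''(x)=\frac{K^{-2}-\theta^2}{2(\theta+x/K)^3}. \tag{16}$$

*Step 2: tangency at $p_*$.* Let
$$N(p)=\varphi(p)-(1-\theta)\gamma\log(1+p).$$
We must show that $N\le0$. By the choice of $\theta$, the point $x=x_*$ in (14) gives $u=s_*/K$ and $p=p_*$. Hence $\varphi(p_*)=(1-\theta)s_*$ and $N(p_*)=0$.

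For all $s>0$,
$$\varphi(p_K(s))\ge(1-\theta)s,\qquad\gamma\log(1+p_K(s))\ge s .$$
The first inequality holds because $u=s/K$ is admissible for $p=p_K(s)$. The second is the definition of $\gamma$. Both are equalities at $s_*$, so in each the two sides have equal derivatives there. The second relation shows that $p_K'(s_*)\ne0$. Together they give $N'(p_*)=0$.

*Step 3: the sign of $N$.* By (15), $N'(p)$ has the sign of $\psi(x)-(1-\theta)\gamma$. This difference vanishes at $x_*$. Since $N(0^+)=N(p_*)=0$, Rolle's theorem shows that it also vanishes at some $x_0\in(0,x_*)$.

Suppose $\theta\le1/K$. Then $\psi$ is convex by (16), so $(1-\theta)\gamma\le\psi(1)=1$. This gives $\gamma\le K/(K-1)\le5/4$, contradicting $\gamma>4/3$.

Hence $\theta>1/K$ and $\psi$ is strictly concave. The difference $\psi-(1-\theta)\gamma$ is therefore negative on $(0,x_0)$, positive on $(x_0,x_*)$ and negative on $(x_*,1)$. So $N$ decreases from zero, increases back to zero at $p_*$, and then decreases. Thus $N\le0$, which is (7). ∎
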